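\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kk}{k_\perp}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\ka}{\kappa}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Exact bounds on the Cronin peak and on the onset of
high--$p_\perp$ suppression in the Color Glass Condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asymptotic estimates and numerical examples show that small--$x$ evolution turns
the Cronin enhancement into a suppression. I derive exact bounds on this
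transition from the leading--order Balitsky--Kovchegov equation, keeping the full
kernel and the non--linear term for both the nucleus and the proton. The bounds
hold for any atomic number $A$ and for a class of Glauber initial conditions which
includes the McLerran--Venugopalan model. The maximum of $R_{pA}$ never increases
with the rapidity $y$. It stays below an explicit function of $\bar\alpha_s y$
alone, which at small $y$ is optimal within a factor $1.4$. For
$\bar\alpha_s y\ge1$, $R_{pA}$ is smaller than one, and decreases with $A$, at
every transverse momentum. The reason is that the evolution improves an integrated
shadowing inequality by one derivative per unit of $\bar\alpha_s y$, and that
saturation cannot reduce this rate.
\end{abstract}

\section{Introduction}

A fast parton which crosses a large nucleus picks up transverse momentum from the
dense system of small--$x$ gluons known as the Color Glass Condensate (CGC). At
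moderate energy the successive scatterings are independent, as in the
McLerran--Venugopalan (MV) model \cite{MV}. They move partons from low momenta to
momenta near the saturation scale $Q_s$, and the nuclear modification factor
$R_{pA}$ develops a {\it Cronin peak}. At forward rapidity, the deuteron--gold
data show a {\it suppression} instead, and the dependence upon centrality is
reversed \cite{BRAHMS}.

In the CGC this change is attributed to quantum evolution \cite{KLM,KKT,BKW}, as
described by the Balitsky--Kovchegov (BK) equation \cite{B,K1,K2}. Albacete et al.\
\cite{AAKSW} solved this equation numerically for several initial conditions. They
found that the enhancement is erased within about half a unit of
$Y\equiv\bar\alpha_s y$ (with $\bar\alpha_s=\alpha_sN_c/\pi$), and that it does
not return. The analytic picture is due to Kharzeev, Kovchegov and Tuchin
\cite{KKT} and, in its most complete form, to Iancu, Itakura and
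Triantafyllopoulos \cite{IIT}, whose results are reviewed by Iancu in
Ref.~\cite{Iancu}. According to Refs.~\cite{IIT,Iancu}, the ratio soon falls below
one at non--asymptotic momenta, it becomes a decreasing function of $A$, and the
peak flattens for $Y\gtrsim1$.

These analytic conclusions are parametric. They assume $\ln A^{1/3}\gg1$, and they
combine approximations which hold well below or well above $Q_s$ with the first
few iterations of the evolution. Recent reviews \cite{reviews} give the same
physical picture. A recent numerical study, with running coupling, finds that the
rapidity needed to remove the enhancement differs significantly between two
initial conditions which both fit the HERA data \cite{CMM}. To my knowledge, no
bound on this rapidity has been established, and there is no proof that the
enhancement ever disappears at {\it all} momenta. The last point is delicate,
since in the MV model the ratio is expected to approach one as $\kk\to\infty$.

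In what follows I shall prove, with no approximation to the fixed--coupling BK
equation, that
\begin{equation}\label{main}
R_{pA}(\kk,Y)\,<\,1\qquad\mbox{for all $\kk$, all $A>1$ and all }\ Y\ge1 ,
\end{equation}
whatever the initial condition within the class defined in Sect.~III. For $Y<1$
I shall obtain an explicit bound on the height of the peak, which decreases to one
at $Y=1$. The complete statements are collected in Sect.~V.1. The main tool is a
comparison theorem, proven in Sect.~IV, for the distribution of a fluctuating
saturation scale.

\section{The nuclear ratios and the BK equation}

As in Refs.~\cite{AAKSW,IIT,Iancu}, the target is homogeneous in impact parameter.
Let $S=1-N$ be the $S$--matrix of a dipole of size $r_\perp$, viewed as a function
of $t=r_\perp^2/4$. Using a complex coordinate $z$ for the emitted gluon, in units
of the parent dipole, the BK equation reads
\begin{equation}\label{BK}
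\partial_YS(t)=\int\!\dd M\,\Big[S(|z|^2t)\,S(|1-z|^2t)-S(t)\Big],
\qquad \dd M\equiv\frac{\dd^2z}{2\pi|z|^2|1-z|^2}\,.
\end{equation}
Its linear (BFKL) part has eigenfunctions $N=t^\gamma$, $0<\gamma<1$, with
eigenvalues $\chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma)$. Note that
$\chi(1/2)=4\ln2<3$.

Two momentum distributions will be needed (always for $\kk\neq0$):
\begin{equation}\label{phif}
\varphi=\int\frac{\dd^2r_\perp}{\pi r_\perp^2}\,\e^{-i\kk\cdot r_\perp}N\,,
\qquad
f=\kk^2\int\frac{\dd^2r_\perp}{4\pi}\,\e^{-i\kk\cdot r_\perp}S\,.
\end{equation}
Up to a factor $1/\alpha_sN_c$, $\varphi$ is the gluon occupation factor as
defined from the dipole amplitude in Refs.~\cite{AAKSW,IIT}, and $f$ is the dipole
gluon distribution. With $a\equiv A^{1/3}$ the thickness of the nucleus, the
corresponding ratios are
\begin{equation}\label{ratios}
\cR_{pA}(\kk,Y)=\frac{\varphi_A}{a\,\varphi_p}\,,\qquad
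R_{pA}(\kk,Y)=\frac{f_A}{a\,f_p}\,.
\end{equation}
The first is the ratio studied in Refs.~\cite{IIT,Iancu}. The second is the
nuclear modification factor for forward quark production at leading order
\cite{DJM}. A bound on $R_{pA}$ which holds for all $\kk$ is inherited by any
quantity that is linear in $f$ with a positive weight. Examples are $\varphi$
itself (see Eq.~(\ref{averages})), the $k_T$--factorized yields built with
$\varphi$ or $f$ in Refs.~\cite{AAKSW,Iancu}, and the semi--inclusive DIS
cross--sections of Ref.~\cite{CMM}.

\section{Central rapidity: Glauber scattering as a superposition of Gaussians}

A function of $t>0$ is {\it completely monotone} (CM) if it is the Laplace
transform of a positive measure on $[0,\infty)$. A non--negative function with a
CM derivative is a {\it Bernstein function}. I shall use two standard facts
\cite{SSV}: sums, products and finite pointwise limits of CM functions are CM;
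and if $\sigma$ is a Bernstein function, then $\e^{-\sigma}$ and
$(1-\e^{-\sigma})/t$ are CM.

Let me call $S$ {\it admissible} if
\begin{equation}\label{mixture}
S(t)=\int\!\mu(\dd\ka)\,\e^{-\ka t}\equiv\langle\e^{-\ka t}\rangle,\qquad
N(t)\le C\,t^\beta\quad\mbox{for some }\ \tfrac12<\beta<1,
\end{equation}
with $\mu$ a probability measure on $[0,\infty)$. (Throughout, $C$ is a constant
whose value may change.) The variable $\ka$ can be thought of as a fluctuating
$Q_s^2$. Its moments
$\langle\ka^\gamma\rangle=\frac{\gamma}{\Gamma(1-\gamma)}\int\dd t\,t^{-1-\gamma}N$
are finite for $0<\gamma<\beta$. With $L=\ln\kk^2$, $\zeta=\kk^2/\ka$ and
$\cU g(L)\equiv\int_L^\infty\dd L'g(L')$, Eq.~(\ref{phif}) gives
\begin{equation}\label{averages}
f=\langle\zeta\e^{-\zeta}\rangle,\qquad
G\equiv\cU f=\langle\e^{-\zeta}\rangle,\qquad
\varphi=\cU G=\langle E_1(\zeta)\rangle,
\end{equation}
where $E_1$ is the exponential integral. In particular, the Fourier positivity
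requirements discussed in Ref.~\cite{GP} are satisfied.

For a target of thickness $a$ ($a=1$ for the proton), I take the Glauber initial
condition
\begin{equation}\label{Glauber}
S(t,Y=0)=\e^{-a\sigma(t)},
\end{equation}
{\it where $\sigma\not\equiv0$ is any Bernstein function with $\sigma(t)\le Ct^\beta$
for $t<1$ and some $\beta\in(\frac12,1)$.} This is admissible. The class contains
the Golec-Biernat--W\"usthoff (GBW) model \cite{GBW}, $\sigma\propto t$. It also
contains the MV model with its usual infrared regularizations \cite{AAKSW,CMM,LM},
\begin{equation}
\sigma\,\propto\,t\ln\big(c_0+m\,t^{-\alpha}\big)
=t\ln c_0+\int_0^{m/c_0}\!\dd m'\,\frac{t}{t^\alpha+m'}\,,
\qquad c_0\ge1,\quad\alpha=1\ \mbox{or}\ \tfrac12 .
\end{equation}
Indeed, $t/(t+m)$ is a Bernstein function, and therefore so is
$\frac{t}{\sqrt t+m}=\int_0^\infty\frac{\dd q\,\sqrt q}{\pi(q+m^2)}\,\frac{t}{t+q}$.

Consider now two admissible targets and a number $\lambda>1$. With a prime
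denoting $\partial_t$, define
\begin{equation}\label{Ddef}
D(t)\equiv\lambda N_1'-N_2'=\int\! w(\dd\ka)\,\e^{-\ka t},\qquad
w\equiv\ka\,(\lambda\mu_1-\mu_2).
\end{equation}
Only two properties of the initial conditions will matter:
\begin{equation}\label{hyp}
\mbox{(i)}\quad\frac{S_1-S_2}{t}\ \mbox{ is CM},\qquad\qquad
\mbox{(ii)}\quad\frac{D}{t}\ \mbox{ is CM}.
\end{equation}
Both hold for Glauber targets with $a_2>a_1$ and $\lambda=a_2/a_1$, because
\begin{equation}
S_1-S_2=S_1\big(1-\e^{-(a_2-a_1)\sigma}\big),\qquad D=a_2\,\sigma'\,(S_1-S_2).
\end{equation}

Property (i) says that $\mu_2(\ka,\infty)\ge\mu_1(\ka,\infty)$ for all $\ka$. Any
increasing function of $\ka$ then has a larger average in the second target, so
that $G_2\ge G_1$ and $\varphi_2\ge\varphi_1$. Property (ii) says that
$\int_0^\ka w\ge0$ for all $\ka$, which is an {\it integrated} form of shadowing.
Initially the total integral $\int_0^\infty w=D(0^+)$ vanishes; this is the sum
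rule of Ref.~\cite{KKT}. Thus $w$ changes sign at $Y=0$, which is the origin of the
Cronin peak. To prove Eq.~(\ref{main}), I shall show that the evolution makes
$w$ itself positive.

\section{Non--linear evolution of the distribution of saturation scales}

\subsection{Positivity and ordering}

\begin{lemma}\label{L1}
For an admissible initial condition, Eq.~(\ref{BK}) has a unique solution which
remains admissible, with the same $\beta$ and with $C$ bounded on finite intervals
of $Y$. Property {\rm(i)} is preserved by the evolution.
\end{lemma}

\begin{proof}
The construction is that of Mueller's dipole cascade \cite{Mueller}. Restrict the
integral to $|z|,|1-z|>\delta$. The total rate $\Gamma_\delta=\int_\delta\dd M
=\ln(1/\delta^2)+o(1)$ is then finite, and
\[
S(t,Y)=\e^{-\Gamma_\delta Y}S(t,0)+\int_0^Y\!\dd Y'\,\e^{-\Gamma_\delta(Y-Y')}
\int_\delta\dd M\,S(|z|^2t,Y')\,S(|1-z|^2t,Y')
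\]
is solved by iteration, starting with $S(t,0)$. Each iterate is a convex
combination of products of CM functions equal to one at $t=0$. Each iteration
preserves (i), since
$S_1\tilde S_1-S_2\tilde S_2=(S_1-S_2)\tilde S_1+S_2(\tilde S_1-\tilde S_2)$, where
the tilde refers to the second daughter dipole. Dropping the negative quadratic
term in the equation for $N$ gives $N\le Ct^\beta\e^{Y\chi_\delta(\beta)}$, with
$\chi_\delta(\beta)\to\chi(\beta)$ as $\delta\to0$.

By concavity, $|N(\eta t)-N(t)|\le|\eta-1|N(t)$. The bracket in Eq.~(\ref{BK}) is
therefore bounded, uniformly in $\delta$, by $Ct^\beta\min(|z|,|1-z|)$ for $|z|<2$
and by $Ct^\beta|z|^{2\beta}$ for $|z|>2$. These bounds are integrable. By the
Arzel\`a--Ascoli theorem and dominated convergence, a subsequence converges as
$\delta\to0$ to a solution of Eq.~(\ref{BK}), which inherits all the properties
above.

If $\Delta$ is the difference of two solutions with the same initial condition and
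$\bar S\le1$ is their mean, then
\[
\partial_Y\Delta(t)=\int\!\dd M\,\big[\Delta(|z|^2t)\bar S(|1-z|^2t)
+\Delta(|1-z|^2t)\bar S(|z|^2t)-\Delta(t)\big].
\]
The function $\e^{-3Y}\Delta/\sqrt t$ vanishes for $t\to0,\infty$. At a positive
maximum over a finite interval of $Y$ one would have
$3\Delta\le\partial_Y\Delta\le\chi(1/2)\Delta$, which is impossible. The same
applies to $-\Delta$, so $\Delta=0$.
\end{proof}

\subsection{The evolution kernel}

Differentiate Eq.~(\ref{BK}) with respect to $t$, which is allowed since
$|t^nN^{(n)}|\le n!\,N$, and use the symmetry $z\leftrightarrow1-z$. This gives
$\partial_YN'=\cH[S]N'$, where
\begin{equation}\label{Hdef}
\cH[S]\,g(t)\equiv\int\frac{\dd^2z}{\pi|z|^2}
\Big[g(|1-z|^2t)\,S(|z|^2t)-\theta(1-|z|)\,g(t)\Big].
\end{equation}
I shall need the action of $t^{-s}\cH[S]\,t^s$ on $\e^{-\ka't}$, for $0\le s\le1$.
It is enough to take $S=\e^{-\xi t}$ and average over $\xi$ afterwards. (From now
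on a prime on $\ka$ is just a label.)

\begin{lemma}\label{L2}
Let $X(z)=\ka'|1-z|^2+\xi|z|^2$, with $\ka'>0$ and $\xi\ge0$. Then
\begin{multline}\label{kernel}
\int\frac{\dd^2z}{\pi|z|^2}\Big[|1-z|^{2s}\e^{-tX(z)}-\theta(1-|z|)\,\e^{-t\ka'}\Big]\\
=\lim_{\epsilon\to0}\Big[\int_{|\ka-\ka'|>\epsilon\ka'}\!\dd\ka\,
K_s(\ka,\ka';\xi)\,\e^{-t\ka}+2\ln\epsilon\;\e^{-t\ka'}\Big],
\end{multline}
where, with $\ka_m=\ka'\xi/(\ka'+\xi)$,
\begin{align}
K_0&=\frac{\theta(\ka-\ka_m)}{|\ka-\ka'|}\,,\qquad
0\le K_s\le\Big(\frac{\ka}{\ka'}\Big)^sK_0\,,\label{K1}\\
K_s&\ge\frac1{\ka-\ka'}\qquad\qquad\ \mbox{for }\ \ka>\ka',\label{K2}\\
K_s&\ge\frac1{\ka'-\ka}-\frac2{\ka'}\qquad\mbox{for }\ \ka_m<\ka<\ka'.\label{K3}
\end{align}
\end{lemma}

\begin{proof}
Write $X(z)=\ka'+(\ka'+\xi)(|z-z_0|^2-z_0^2)$, with $z_0=\ka'/(\ka'+\xi)$. The
minimum of $X$ is $\ka_m$. For $\ka>\ka_m$, the level set $X=\ka$ is a circle of
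centre $z_0$ and radius $\varrho$, where $\ka-\ka'=(\ka'+\xi)(\varrho^2-z_0^2)$.
Integrating over this circle gives
\begin{equation}\label{Poisson}
K_s=\frac{1}{|\ka-\ka'|}\int_0^{2\pi}\frac{\dd\phi}{2\pi}\,
\frac{|\varrho^2-z_0^2|}{|z|^2}\,|1-z|^{2s},\qquad z=z_0+\varrho\,\e^{i\phi}.
\end{equation}
The weight $|\varrho^2-z_0^2|/|z|^2$ has unit average, and $|1-z|^2\le\ka/\ka'$ on
the circle. This proves Eq.~(\ref{K1}).

If $\ka>\ka'$, the origin lies inside the circle, and the weight is the Poisson
kernel of the disk for the point $z=0$. The function $|1-z|^{2s}$ is subharmonic,
so its Poisson average is at least its value at the origin, which is one. This
proves Eq.~(\ref{K2}).

If $\ka_m<\ka<\ka'$, then $|1-z|^{2s}\ge|1-z|^2=(\ka-\xi|z|^2)/\ka'$ on the circle.
Hence $K_s\ge\frac{\ka}{\ka'(\ka'-\ka)}-\frac{\xi}{\ka'(\ka'+\xi)}$, which implies
Eq.~(\ref{K3}).

To obtain the diagonal term, remove a small disk $|z|<\delta$. With respect to
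$\dd^2z/\pi|z|^2$, the rest of the disk $|z-z_0|<\varrho$ has measure
$\ln[(\varrho^2-z_0^2)/\delta^2]$ if $\varrho>z_0$, and
$\ln[z_0^2/(z_0^2-\varrho^2)]$ if $\varrho<z_0$. The ring $|X-\ka'|<\epsilon\ka'$,
which is bounded by $\varrho^2-z_0^2=\pm\epsilon z_0$, has therefore measure
$\ln(\epsilon^2/\delta^2)$. On this ring $|1-z|^{2s}\e^{-tX}=\e^{-t\ka'}+O(|z|)$,
and the error does not contribute as $\epsilon\to0$. Adding the virtual term
$\ln\delta^2$ leaves $2\ln\epsilon$.
\end{proof}

Eq.~(\ref{K1}) has a simple meaning. In the variable $\ka$, the evolution is
governed by the angular--averaged BFKL kernel $1/|\ka-\ka'|$, and the only effect
of saturation is to forbid the steps which go below $\ka_m$. The upward steps
survive at any density. Their kernel $1/(\ka-\ka')$ is also the generator of
fractional integration, which explains the next result.

\subsection{A comparison theorem}

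\begin{theorem}\label{T1}
If two admissible solutions of Eq.~(\ref{BK}) satisfy Eq.~(\ref{hyp}) at $Y=0$,
then
\begin{equation}
t^{-s}D(t,Y)\ \mbox{ is CM whenever }\ \max(1-Y,0)\le s\le1 .
\end{equation}
In particular, $\mu_2\le\lambda\mu_1$ on $(0,\infty)$ for all $Y\ge1$.
\end{theorem}

\begin{proof}
Fix $Y_f>0$ and $s_f\in(0,1]$ with $s_f\ge1-Y_f$. (The case $s_f=0$ follows by
taking a pointwise limit.) On the interval $0\le Y\le Y_f$, let the exponent vary
as $s=1-vY$, with $v=(1-s_f)/Y_f\in[0,1]$. Then $U\equiv t^{-s}D$ is the Laplace
transform of the fractional integral
\begin{equation}\label{udef}
u(\ka,Y)=I^sw(\ka)\equiv\frac1{\Gamma(s)}\int_{\ka'<\ka}w(\dd\ka')\,(\ka-\ka')^{s-1}.
\end{equation}
By (ii), $u\ge0$ at $Y=0$. I shall show that $u$ remains non--negative.

\medskip\noindent{\it Step 1: a priori bounds.}
Let $\|u\|_\gamma=\int_0^\infty\dd\ka\,\ka^{\gamma-1-s}|u|$ and
$\|u\|\equiv\|u\|_{1/2}$. For $0<\gamma<\beta$ and $|\eta-1|\le1/2$,
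\begin{equation}\label{apriori}
\|u\|_\gamma\le\frac{\Gamma(1-\gamma)}{\Gamma(1-\gamma+s)}
\big(\lambda\langle\ka^\gamma\rangle_1+\langle\ka^\gamma\rangle_2\big),\qquad
\|u(\cdot/\eta)-u\|\le C|\eta-1|^s ,
\end{equation}
uniformly on $[0,Y_f]$. Both follow from the corresponding bounds for the function
$\theta(\ka-1)(\ka-1)^{s-1}$, by rescaling and integrating against $|w|$.

\medskip\noindent{\it Step 2: the equation for $u$.}
From $\partial_YN_i'=\cH[S_i]N_i'$ one finds
\begin{equation}\label{Ueq}
\partial_YU=t^{-s}\cH[S_1]\,t^sU+v\ln t\;U+t^{-s}J,\qquad
J\equiv\big(\cH[S_1]-\cH[S_2]\big)N_2'.
\end{equation}
The $z$--integrals converge absolutely, so Lemma~\ref{L2} can be used under the
Laplace integrals. The source $J$ is then the transform of
\begin{equation}
j(\ka)=\int\!\ka'\mu_2(\dd\ka')\int(\mu_1-\mu_2)(\dd\xi)\,K_0(\ka,\ka';\xi)\,\ge\,0 .
\end{equation}
The sign follows from (i), because $K_0$ is non--increasing in $\xi$. For the
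second term in Eq.~(\ref{Ueq}), the expansion of $E_1$ at small argument gives
\[
\ln t\;\e^{-t\ka'}=-\lim_{\epsilon\to0}\Big[\int_{(1+\epsilon)\ka'}^\infty
\frac{\dd\ka\;\e^{-t\ka}}{\ka-\ka'}+\big(\ln(\epsilon\ka')+\gamma_E\big)\e^{-t\ka'}\Big].
\]
The first two terms in Eq.~(\ref{Ueq}) thus correspond to the limit
$\epsilon\to0$ of
\begin{align}
\cA_\epsilon u(\ka)&=\int_{|\ka-\ka'|>\epsilon\ka'}\!\dd\ka'\,\cK(\ka,\ka')\,u(\ka')
+\big[(2-v)\ln\epsilon-v\ln\ka-v\gamma_E\big]u(\ka),\label{Aeps}\\
\cK(\ka,\ka')&=\int\!\mu_1(\dd\xi)\,K_s(\ka,\ka';\xi)
-v\,\frac{\theta(\ka-\ka')}{\ka-\ka'}\ \ge\ 0 .\label{Kpos}
\end{align}
The inequality (\ref{Kpos}) is the central point. It follows from Eq.~(\ref{K2})
and from $v\le1$.

\medskip\noindent{\it Step 3: the limit exists in norm.}
Separate from $\cK$ the singular part $[1-v\theta(\ka-\ka')]/|\ka-\ka'|$,
restricted to $|\ka-\ka'|<\ka'/2$. Together with the term in $\ln\epsilon$, it
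gives
\[
\int_{\epsilon<|\eta-1|<1/2}\!\dd\eta\;\frac{1-v\theta(\eta-1)}{|\eta-1|}
\Big[\frac{u(\ka/\eta)}{\eta}-u(\ka)\Big]-(2-v)\ln2\;u(\ka),
\]
which converges in the norm $\|\cdot\|$ by Eq.~(\ref{apriori}). By
Eqs.~(\ref{K1})--(\ref{K3}) and
$\int_0^{\ka_m}\dd\ka/(\ka'-\ka)=\ln(1+\xi/\ka')$, the remainder $\cK_r$ obeys
\[
\int\!\dd\ka\,|\cK_r(\ka,\ka')|\Big(\frac{\ka'}{\ka}\Big)^{s+1/2}
\le C\int\!\mu_1(\dd\xi)\Big[1+\ln\Big(1+\frac\xi{\ka'}\Big)\Big]
\le C\big(1+\ka'^{-1/4}\big).
\]
Its contribution is bounded by $C(\|u\|+\|u\|_{1/4})$. The term $u\ln\ka$ is
controlled by the norms with $\gamma$ on either side of $1/2$. So
$\cA_\epsilon u$ converges in norm to a limit $\cA u$, whose norm is bounded on
$[0,Y_f]$. Since $(1+t\ka)\e^{-t\ka}\le C_t\,\ka^{-s-1/2}$, the same estimates allow
one to exchange the limit with the Laplace integrals. By uniqueness of the Laplace
transform, for almost every $\ka$,
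\begin{equation}\label{ueq}
u(\ka,Y)=u(\ka,0)+\int_0^Y\!\dd Y'\,\big(\cA u+I^sj\big)(\ka,Y').
\end{equation}

\medskip\noindent{\it Step 4: the negative part vanishes.}
What remains is the standard argument based on Kato's inequality. Let
$u_-=\max(-u,0)$ and $\Psi=\ka^{-s-1/2}$, so that
$\partial_Y\Psi=v\ln\ka\;\Psi$. Eq.~(\ref{ueq}), the chain rule and $j\ge0$ give
\begin{equation}\label{neg}
\|u_-(Y)\|\le\int_0^Y\!\dd Y'\int\!\dd\ka\,\Psi\,
\big[-\mathbf 1_{u<0}\,\cA u+v\ln\ka\;u_-\big].
\end{equation}
Because $\cK\ge0$, one has $-\mathbf 1_{u<0}\,\cA_\epsilon u\le\cA_\epsilon u_-$.
Moreover, Eq.~(\ref{K1}) implies
\[
\int_{|\ka-\ka'|>\epsilon\ka'}\!\dd\ka\,\frac{\Psi(\ka)}{\Psi(\ka')}\,\cK
\le\int_{|\eta-1|>\epsilon}\frac{\eta^{-1/2}\dd\eta}{|\eta-1|}
-v\int_{1+\epsilon}^\infty\frac{\eta^{-3/2}\dd\eta}{\eta-1}
\le-(2-v)\ln\epsilon+C .
\]
When Eq.~(\ref{Aeps}) is inserted, the terms in $\ln\epsilon$ cancel, and so do
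those in $\ln\ka$. Letting $\epsilon\to0$, Eq.~(\ref{neg}) becomes
$\|u_-(Y)\|\le C\int_0^Y\dd Y'\,\|u_-(Y')\|$. Gronwall's lemma then gives $u_-=0$.
\end{proof}

\subsection{The evolution in momentum space}

In momentum space, Eq.~(\ref{BK}) becomes
$\partial_Y\varphi=\chi(-\partial_L)\varphi-\varphi^2/2$ \cite{K2}. The integral
representation of $\psi$ gives $\chi(-\partial_L)=\cL+\cU$, where
\begin{equation}
\cL g(L)=\int_{-\infty}^\infty\!\dd\ell\;\frac{g(L+\ell)-g(L)}{\e^{|\ell|}-1}\,.
\end{equation}
(Closely related representations of the BFKL kernel as a jump process appear in
Refs.~\cite{MO,PSY}.) Differentiating with respect to $L$, and writing
$P\equiv1-G$, one obtains
\begin{equation}\label{kspace}
\partial_Y\varphi=(\cL+\cU)\varphi-\tfrac12\varphi^2,\qquad
\partial_YP=\cL P-\varphi P,\qquad
\partial_Yf=\cL f-\varphi f+PG .
\end{equation}
The last equation is a rearrangement of that in Ref.~\cite{Kutak}.

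Two consequences will be useful. First, {\it $\varphi$ is non--decreasing in $Y$}.
Indeed, $\cL\varphi\ge0$ since $\varphi$ is convex in $L$, and
$\cU\varphi\ge\cU(\varphi G)=\varphi^2/2$. Second, {\it $\mu$ has no mass at
$\ka=0$ when $Y>0$}, unless $S\equiv1$ initially. Indeed, $\cL P$ is bounded since
$\partial_LP=f\le1$, so $\partial_YP\le C-\varphi(L,0)P$. As $L\to-\infty$,
$\varphi(L,0)\to\infty$, and hence $\mu(\{0\})=P(-\infty,Y)=0$.

I shall also need a minimum principle, of the kind familiar for the Fisher--KPP
equation, to which the BK equation reduces in the diffusion approximation
\cite{MP}.

\begin{lemma}\label{L3}
Let $d(L,Y)$ be continuously differentiable, with $\e^{L/2}d\to0$ as
$|L|\to\infty$, uniformly on $[Y_1,Y_2]$. Assume that
\[
\partial_Yd\,\ge\,(\cL+b\,\cU-\cM)\,d-Vd ,
\]
where $0\le b(L,Y)\le1$, $V(L,Y)\ge0$, and $\cM$ has an integrable kernel which
lies between zero and the off--diagonal kernel of $\cL+b\,\cU$. Then
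$\e^{-3Y}\sup_L\e^{L/2}d_-$ does not increase on $[Y_1,Y_2]$.
\end{lemma}

\begin{proof}
Otherwise, on some subinterval, $\e^{L/2-3Y}d$ reaches a negative minimum after the
initial rapidity. At that point $\partial_Yd\le3d$ and
$d(L+\ell)\ge\e^{-\ell/2}d(L)$ for all $\ell$. The operator $\cL+b\,\cU-\cM$ has a
non--negative off--diagonal kernel, and it maps $\e^{-L/2}$ to at most
$\chi(1/2)\e^{-L/2}$. Since $d(L)<0$, this gives
$\partial_Yd\ge\chi(1/2)\,d>3d$, a contradiction.
\end{proof}

The decay condition holds for $f$ and $\varphi$, because $\langle\ka^\gamma\rangle$
is finite for some $\gamma>1/2$.

\section{Forward rapidities: Suppression at all momenta}

\subsection{Exact properties of the evolution of $R_{pA}$}

I first state the results, and then prove them in the following subsections.

\begin{theorem}\label{T2}
Let the proton and the nucleus obey Eq.~(\ref{BK}), with any initial condition in
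the class (\ref{Glauber}) and any $a=A^{1/3}>1$.

\medskip\noindent{\rm a)} The enhancement cannot grow or reappear:
$\sup_{\kk}R_{pA}$ and $\sup_{\kk}\cR_{pA}$ are non--increasing in $Y$.

\medskip\noindent{\rm b)} Let $H_0=\max\{1,\sup_{\kk}R_{pA}(\kk,0)\}$, which may be
infinite. For $0<Y<1$ and all $\kk$,
\begin{equation}\label{envelope}
R_{pA},\ \cR_{pA}\ \le\ B(Y)\equiv\frac1{1-(1-1/H_0)\,\omega(Y)}\ \le\
\frac1{1-\omega(Y)}\,,
\end{equation}
where
\begin{equation}\label{omega}
\omega(Y)=\e^{-4Y/3}\quad\big(Y\le\tfrac12\big),\qquad
\omega(Y)=3\,\e^{-2/3}\,\frac{1-Y}{2-Y}\quad\big(\tfrac12\le Y\le1\big).
\end{equation}

\medskip\noindent{\rm c)} For $Y\ge1$ and all $\kk$, both $R_{pA}$ and $\cR_{pA}$
are strictly smaller than one and strictly decreasing in $A$.

\medskip\noindent{\rm d)} For $Y\ge1$, the functions $\kk^2\varphi_A$ and
$\kk^2f_A$ are strictly increasing in $\kk$.

\medskip\noindent{\rm e)} Let $H_{\max}(Y)$ be the supremum of $R_{pA}$ over $\kk$,
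$A$ and the initial conditions. As $Y\to0$,
\begin{equation}\label{sharp}
\frac{4\e^{-2}+o(1)}{Y}\ \le\ H_{\max}(Y)\ \le\ \frac{3/4+o(1)}{Y}\,.
\end{equation}
\end{theorem}

In the MV model, the initial peak grows without limit, like $\ln A^{1/3}$
\cite{IIT}. Statement b) shows that any amount of evolution makes its height
bounded independently of $A$. Since $4\e^{-2}\simeq0.54$, statement e) shows that
this bound is optimal within a factor $1.4$ at small $Y$. Statement c) gives both
the suppression and the reversed centrality dependence. It includes the
transition region $\kk\sim Q_s$ and arbitrarily large momenta.

The value $Y=1$ is a {\it sufficient} rapidity, common to the whole class. I do not
claim that it is the smallest one, and for particular initial conditions the
suppression sets in earlier \cite{AAKSW,IIT}.

\subsection{Suppression for $Y\ge1$}

Apply Theorem~\ref{T1} to two Glauber targets with $a_1<a_2$ and
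$\lambda=a_2/a_1$. For $Y\ge1$, $\lambda\mu_1-\mu_2$ is a positive measure on
$(0,\infty)$. Its mass is $\lambda-1>0$, since neither measure has mass at
$\ka=0$. The functions averaged in Eq.~(\ref{averages}) are strictly positive, so
\begin{equation}
\frac{f_2}{a_2}<\frac{f_1}{a_1}\,,\qquad
\frac{\varphi_2}{a_2}<\frac{\varphi_1}{a_1}\qquad\mbox{for all }\kk .
\end{equation}
This is the monotonicity in $A$. The choice $a_1=1$ completes the proof of c).

\subsection{The height of the Cronin peak}

For a positive function $B(Y)$, let $d=aBf_p-f_A$. Eq.~(\ref{kspace}) gives
\[
\partial_Yd=\cL d-\varphi_pd+(\varphi_A-\varphi_p)f_A+aBP_pG_p-P_AG_A
+(\partial_Y\ln B)(d+f_A).
\]
By property (i), $\varphi_A\ge\varphi_p$ and $P_p\ge P_A$. Also $aBG_p-G_A=\cU d$.
Therefore
\begin{equation}\label{dineq}
\partial_Yd\ \ge\ (\cL+P_A\,\cU)\,d-\varphi_pd+(\partial_Y\ln B)(d+f_A).
\end{equation}
For constant $B$, Lemma~\ref{L3} with $\cM=0$ shows that the inequality $d\ge0$ is
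preserved. The same is true for $\hat d=aB\varphi_p-\varphi_A$, which obeys
$\partial_Y\hat d=(\cL+\cU)\hat d-\frac12\varphi_p\hat d
+\frac12\varphi_A(\varphi_A-\varphi_p)$. This proves a).

To prove b), $B$ must be allowed to decrease. The resulting negative term in
Eq.~(\ref{dineq}) will be compensated by the integrated shadowing. For $0<s\le1$,
define
\begin{equation}
\cE_sg(\kk^2)=\int_0^1\!\dd\eta\,(1-\eta)^{s-1}g(\eta\kk^2).
\end{equation}
In terms of $\ell=-\ln\eta$, its kernel is
$\e^{-\ell}(1-\e^{-\ell})^{s-1}\le1/(\e^\ell-1)$. Acting on
$d_0\equiv af_p-f_A=\int w(\dd\ka)\,\ka^{-1}\zeta\e^{-\zeta}$, and exchanging the
order of the integrations, one finds
\begin{equation}\label{integrated}
\cE_sd_0=\Gamma(s)\int\frac{\dd\ka}{\ka^{1+s}}\,\zeta\e^{-\zeta}\,I^sw(\ka),\qquad
(\cE_1+\cU)\,d_0=\int\frac{\dd\ka}{\ka^2}\,\e^{-\zeta}\,I^1w(\ka).
\end{equation}
By Theorem~\ref{T1}, the first expression is non--negative for $s\ge1-Y$, and the
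second is always non--negative. Now choose
\begin{equation}\label{Mchoice}
\begin{array}{lll}
\cM=\cE_1+P_A\,\cU=G_A\,\cE_1+P_A(\cE_1+\cU),&\ c=\frac43,&\ \mbox{for }Y\le\frac12,\\[4pt]
\cM=\cE_{1-Y},&\ c=\frac1{(1-Y)(2-Y)},&\ \mbox{for }\frac12<Y<1 .
\end{array}
\end{equation}
In both cases $\cM d_0\ge0$, and $\cM$ satisfies the condition of Lemma~\ref{L3}
with $b=P_A$.

In both cases one also has $\cM f_A\ge c\,f_A$. In the first case, Jensen's
inequality gives $P_AG_A\ge\langle\e^{-\zeta}(1-\e^{-\zeta})\rangle_A$, and thus
\[
\cM f_A\ge\Big\langle\zeta\e^{-\zeta}\int_0^1\!\dd\eta\,
\big[\eta\,\e^{(1-\eta)\zeta}+\e^{-(1-\eta)\zeta}\big]\Big\rangle_A
\ge f_A\int_0^1\!\dd\eta\;2\sqrt\eta=\frac43\,f_A .
\]
In the second case, $f_A(\eta\kk^2)\ge\eta f_A(\kk^2)$ implies
$\cE_sf_A\ge f_A/[s(s+1)]$.

The function $B\ge1$ in Eq.~(\ref{envelope}) is the solution of
\begin{equation}
\partial_YB=-c\,B(B-1),\qquad B(0)=H_0 ,
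\end{equation}
because $\omega=\exp(-\int_0^Yc\,\dd Y')$. Since $d=Bd_0+(B-1)f_A$, the two
inequalities just obtained give $\cM d\ge c(B-1)f_A$. Eq.~(\ref{dineq}) then
becomes
\begin{equation}
\partial_Yd\ \ge\ (\cL+P_A\,\cU-\cM)\,d-\big[\varphi_p+c(B-1)\big]d .
\end{equation}
If $H_0$ is finite, $d\ge0$ initially, and Lemma~\ref{L3} gives $d\ge0$ for all
$Y<1$. If $H_0=\infty$, start at $Y_1>0$ and let $Y_1\to0$. Then $B(Y_1)\to\infty$,
so $d(L,Y_1)$ becomes positive on any bounded interval of $L$, while outside a
large interval $\e^{L/2}d_-\le\e^{L/2}f_A$ is uniformly small. Hence
$\sup_L\e^{L/2}d_-(L,Y_1)\to0$, and the conclusion is the same. This proves b) for
$R_{pA}$. The bound for $\cR_{pA}$ follows from $\varphi=\cU^2f$.

The upper bound in e) follows by expanding Eq.~(\ref{envelope}). For the lower
bound, take $\sigma=t$ in suitable units, $a=1/Y$ and $\kk^2=2a$. Scale invariance
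gives $f_A(\kk^2,Y)=f_p(2,Y)$, which tends to $2\e^{-2}$ as $Y\to0$. The
non--linear terms in Eq.~(\ref{kspace}) add up to $-\varphi f-G^2\le0$. By
Lemma~\ref{L3}, $f_p$ is therefore bounded by the BFKL solution:
\[
f_p\le\int\frac{\dd\gamma}{2\pi i}\,\kk^{-2\gamma}\,\Gamma(1+\gamma)\,\e^{Y\chi(\gamma)}
=\kk^2\e^{-\kk^2}+\frac{Y}{\kk^2}\Big[1+O(\kk^{-1})+O\big(YL\,\e^{YL}\big)\Big].
\]
Here the term of first order in $Y$ is evaluated by moving the contour past the
pole at $\gamma=1$. The rest is estimated on the line ${\rm Re}\,\gamma=1-1/L$,
where $|\e^{Y\chi}-1-Y\chi|\le CY^2|\chi|^2\e^{YL}$ and
$\int|\dd\gamma|\,|\Gamma(1+\gamma)\chi^2|=O(L)$. For $L=\ln(2/Y)$ this gives
$af_p\le\frac Y2(1+o(1))$, which proves e).

\subsection{The flattening of the nuclear spectrum}

Theorem~\ref{T1} can also be used to compare a target with a rescaled copy of
itself. For $\lambda>1$, take $S_1(t)=S_A(t)$ and $S_2(t)=S_A(\lambda t)$, which
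also solves Eq.~(\ref{BK}). Property (i) holds because $\ka$ is replaced by
$\lambda\ka$. Property (ii) holds because
\[
\frac{D(t)}t=\lambda\int_1^\lambda\!\dd\eta\,\big[-N_A''(\eta t)\big]
\]
is CM. For $Y\ge1$, the conclusion $\mu_2\le\lambda\mu_1$ means that the measure
$\nu=\ka\mu_A$ satisfies $\nu(E/\lambda)\le\nu(E)$ for every Borel set
$E\subset(0,\infty)$ and every $\lambda>1$. As a distribution in $\ln\ka$, $\nu$
thus has a non--negative derivative, so
\begin{equation}\label{Pareto}
\mu_A(\dd\ka)=q(\ka)\,\frac{\dd\ka}{\ka^2}\,,\qquad q\ \mbox{non--decreasing}.
\end{equation}
Since $\mu_A$ has unit mass, $q$ is not constant. Eq.~(\ref{averages}) now reads
\begin{equation}
\kk^2\varphi_A=\int_0^\infty\!\dd\zeta\,E_1(\zeta)\,q(\kk^2/\zeta),\qquad
\kk^2f_A=\int_0^\infty\!\dd\zeta\,\zeta\e^{-\zeta}\,q(\kk^2/\zeta),
\end{equation}
and both expressions are strictly increasing. This proves d).

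In Refs.~\cite{IIT,Iancu}, the sharpness of the initial peak is traced to the
exponential fall of $\varphi_A$ just above $Q_s$. Statement d) shows that nothing
is left of this feature at $Y=1$: there is no interval of momenta in which the
spectrum falls as fast as $1/\kk^2$. Its ratio to the bremsstrahlung spectrum is
therefore strictly increasing. For the ratio to an evolved proton, d) gives
\begin{equation}\label{slope}
\partial_L\ln\cR_{pA}\ \ge\ -\,\partial_L\ln\big(\kk^2\varphi_p\big).
\end{equation}
Any remaining downward slope is thus bounded by the anomalous dimension of the
proton. In the double--logarithmic approximation the latter is
$[Y/\ln(\kk^2/\Lambda_{\rm QCD}^2)]^{1/2}$ \cite{IIT}, which is small near the
saturation scale of a very large nucleus. I have not proven strict monotonicity
of $\cR_{pA}$ in $\kk$ for an evolved proton.

\subsection{Running coupling and gluon projectiles}

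Two partial extensions follow with little extra work.

One prescription for the running of the coupling evaluates it at the saturation
momentum of the target (see, e.g., Ref.~\cite{IIT}). Define $Q_s$ by
$\varphi(Q_s)=1$, and let $\bar\alpha_s(Q^2)$ be positive, continuous and
non--increasing. The solution for thickness $a$ is then the fixed--coupling
solution evaluated at $Y=Y_a(y)$, where
\begin{equation}
y=\int_0^{Y_a}\frac{\dd Y}{\bar\alpha_s\big(Q_s^2(a,Y)\big)}\,.
\end{equation}
By (i), $Q_s(a,Y)$ is non--decreasing in $a$, so $Y_{a_1}\ge Y_{a_2}$ for
$a_1<a_2$. Since $\varphi$ is non--decreasing in $Y$,
$\varphi_2(Y_{a_2})/\varphi_1(Y_{a_1})\le\varphi_2(Y_{a_2})/\varphi_1(Y_{a_2})$.
With this prescription, {\it statements b) and c) for $\cR_{pA}$, and statement d),
remain true with $Y=\int_0^y\dd y'\,\bar\alpha_s(Q_s^2(A,y'))$.}

The exact formula for gluon production involves an adjoint dipole \cite{KT}. At
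large $N_c$ its $S$--matrix is $S^2$, so its measure is $\mu*\mu$. For $Y\ge1$,
let $p(\ka)=q(\ka)/\ka^2$ be the density in Eq.~(\ref{Pareto}). The monotonicity
of $q$ gives
\[
(p*p)(\ka)=2\int_0^{\ka/2}\!\dd\ka'\,p(\ka')\,p(\ka-\ka')
\le2p(\ka)\int_0^{\ka/2}\frac{\dd\ka'\,p(\ka')}{(1-\ka'/\ka)^2}\,.
\]
It also implies that $p$ is an average of the normalized densities
$\ka_0\,\theta(\ka'-\ka_0)/\ka'^2$, with the probability measure
$\dd q(\ka_0)/\ka_0$. For such a density, with $\eta=\ka_0/\ka$, the last integral
vanishes if $\eta\ge1/2$, and otherwise it equals
\[
1-\frac\eta{1-\eta}+2\eta\ln\frac{1-\eta}\eta\ \le\ 1-\eta-2\eta\ln\eta\ \le\
1+2\e^{-3/2}\ <\ 1.45 .
\]
Hence $f_A^{\rm adj}\le2.9f_A$. If the $pp$ reference is evaluated in the
single--scattering approximation, $f_p^{\rm adj}=2f_p$, it follows that
\begin{equation}
R_{pA}^{\rm adj}(\kk,Y)\ \le\ 1.45\,R_{pA}(\kk,Y)\qquad\mbox{for all $\kk$ and }Y\ge1 .
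\end{equation}
This is weaker than Eq.~(\ref{main}), whose validity for adjoint dipoles remains
open. So do the extensions to finite $N_c$, to next--to--leading order, and to a
coupling which runs with the dipole sizes.

\end{document}
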